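# A short proof of strong uncountable cofinality for unitary groups of von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dowerk proved that the unitary group of a II₁ factor has strong uncountable cofinality, and that the unitary group of a properly infinite von Neumann algebra has 96-strong uncountable cofinality. We derive both theorems from three short lemmas, using only functional calculus and basic facts about projections. No theorem on products of symmetries or commutators is needed. The proof lowers 96 to 35 and covers all algebras of type II₁. It follows that the unitary group of a von Neumann algebra has strong uncountable cofinality exactly when the algebra has no finite type I summand.

## 1. Introduction

A group $G$ has *strong uncountable cofinality* if, for every chain of subsets $W_1\subseteq W_2\subseteq\cdots$ with union $G$, there are $n,k$ with $G=W_n^k$. It has *$k$-strong uncountable cofinality* if the same $k$ works for every chain. This passes from $k$ to every larger exponent.

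### Previous results

Bergman [Be] established strong uncountable cofinality for infinite symmetric groups, and Ricard and Rosendal [RR] did so for $\mathrm U(\ell^2)$. Dowerk [Do, Theorems 1.1 and 1.2] treated the unitary groups of II₁ factors and, with $k=96$, of properly infinite von Neumann algebras.

Dowerk's proof is the only one I know in this generality. It verifies a criterion adapted from Droste, Holland and Ulbrich [DHU]. Besides a diagonal argument, it needs two kinds of input, each obtained separately in the finite and infinite cases.

1. **Generation by conjugacy classes.** This is imported from theorems on products of symmetries: Fillmore's [Fi] for properly infinite algebras, and Broise's [Br], in the quantitative form of Dowerk and Thom [DT], for II₁ factors. See [BNS, WWZ] for later improvements of the latter.
2. **Generation by a corner and finitely many elements.** This comes from two lemmas that move arbitrary projections into a standard position.

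Schneider [Sc] has extended the criterion to groups of units in rings. His version also assumes generation by conjugacy classes.

### What is new

**Theorem.** *Let $M$ be a von Neumann algebra on an arbitrary Hilbert space.*

**(a)** *If $M$ is properly infinite, then $\mathrm U(M)$ has 35-strong uncountable cofinality.*

**(b)** *If $M$ is of type II₁, in particular if it is a II₁ factor, then $\mathrm U(M)$ has strong uncountable cofinality.*

This contains both of Dowerk's theorems. The main contribution is the proof, which is simpler in two ways.

- The two lemmas behind input 2 are replaced by one $2\times2$ matrix computation (Lemma 1). It holds for any three orthogonal projections in any von Neumann algebra and uses no comparison theory.
- The theorems behind input 1 are not needed. One telescoping identity (Lemma 2) turns factorizations into corners into factorizations into conjugacy classes. In the II₁ case, Lemma 1 therefore supplies both inputs.

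The underlying devices are classical. Lemma 1 uses an operator version of Givens rotations [Gi]. Lemma 2 with $k=1$ is the Eilenberg swindle, and the idea of pushing an error into ever smaller disjoint pieces is familiar from [Br, Fa, FH]. Lemma 3 is a form of the diagonal argument in [MN, Be, DHU, RR, Do]. The iteration with ratio $2/3$ that ends the proof of (b) also appears in [Do].

## 2. Notation and standard facts

Put $G=\mathrm U(M)$. For a projection $p\in M$, let
$$G(p)=\{u+(1-p):u\in \mathrm U(pMp)\}.$$
Then $gG(p)g^{-1}=G(gpg^{-1})$ for $g\in G$. If the projections $p_n$ are mutually orthogonal and $g_n\in G(p_n)$, write
$$\bigoplus_n g_n=\sum_n g_np_n+\Big(1-\sum_np_n\Big)\in G\Big(\sum_n p_n\Big),$$
where the sums converge strongly. Such block-diagonal unitaries multiply block by block.

We use the following textbook facts about Murray–von Neumann equivalence $\sim$ [KR, §§6.2, 6.3, 8.4].

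**(P1)** A sum of partial isometries with mutually orthogonal initial projections and mutually orthogonal final projections is a partial isometry. In particular, if $p\sim q$ and $1-p\sim1-q$, then $p$ and $q$ are unitarily conjugate.

**(P2)** Let $M$ be properly infinite and $p\sim1$. Then $p$ is a sum of two orthogonal projections equivalent to $1$, and every projection $q\ge p$ is equivalent to $1$.

**(P3)** Let $M$ be of type II₁, with center-valued trace $\tau$ (for a factor, the usual trace). Projections of equal trace are equivalent. Hence every partial isometry in a corner $pMp$ extends to a unitary of $pMp$. A projection with scalar trace $\alpha$ has subprojections of every scalar trace in $[0,\alpha]$.

## 3. Three lemmas

**Lemma 1 (elimination).** *If $e_1,e_2,e_3\in M$ are mutually orthogonal projections, then*
$$G(e_1+e_2+e_3)=\big(G(e_1+e_2)\,G(e_1+e_3)\,G(e_2+e_3)\big)^3 .$$

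*Proof.* Passing to a corner, assume $e_1+e_2+e_3=1$. Every $u\in G$ equals $\exp(ih)$ for some self-adjoint $h\in M$ with $\|h\|\le\pi$. So $u=v^3$, where $v=\exp(ih/3)$ satisfies $\operatorname{Re}v\ge\frac12$.

View $v$ as a $3\times3$ matrix with respect to $e_1,e_2,e_3$, and let $(a,b,c)$ be its first column. Since $\operatorname{Re}a\ge\frac12e_1$, both $a$ and $a^*$ are bounded below on the range of $e_1$. Thus $a$ is invertible in $e_1Me_1$. Put $z=ba^{-1}$. In the corner given by $e_1+e_2$, let
$$T=\begin{pmatrix}1&z^*\\-z&1\end{pmatrix},\qquad D=TT^*=T^*T=\begin{pmatrix}1+z^*z&0\\0&1+zz^*\end{pmatrix}.$$
Then $r=D^{-1/2}T+e_3$ belongs to $G(e_1+e_2)$, and the first column of $rv$ is
$$\big((1+z^*z)^{1/2}a,\ 0,\ c\big).$$

The top entry is still invertible. The same step, with $e_3$ in place of $e_2$, gives $s\in G(e_1+e_3)$ such that $srv$ has first column $(a',0,0)$ with $a'$ invertible. The unitary $srv$ therefore maps the range of $e_1$ onto itself, so it lies in $G(e_1)G(e_2+e_3)$. Since $s^{-1}G(e_1)\subseteq G(e_1+e_3)$, we get $v\in G(e_1+e_2)G(e_1+e_3)G(e_2+e_3)$. ∎

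**Lemma 2 (telescoping).** *Let $q_0,q_1,\ldots$ be mutually orthogonal subprojections of a projection $p$. Suppose that $t_1,\dots,t_k\in G(p)$ satisfy*
$$G(q_n)=\prod_{j=1}^k t_j\,G(q_{n+1})\,t_j^{-1}\qquad\text{for all }n\ge0.$$
*Then $G(q_0)\subseteq t_1C_1\cdots C_{2k-1}$ for some conjugacy classes $C_1,\dots,C_{2k-1}$ of $G(p)$.*

*Proof.* All products over $j$ are taken in increasing order. Let $u_0\in G(q_0)$. Recursively, given $u_n\in G(q_n)$, write
$$u_n=\prod_j t_jx_{n,j}t_j^{-1}\quad\text{with }x_{n,j}\in G(q_{n+1}),\qquad\text{and put}\quad u_{n+1}=\prod_j x_{n,j}.$$
Let $x_j=\bigoplus_{n\ge0}x_{n,j}\in G(p)$. Then $t_jx_jt_j^{-1}=\bigoplus_{n\ge0} t_jx_{n,j}t_j^{-1}$, and by hypothesis the $n$-th term lies in $G(q_n)$. Multiplying block by block gives
$$\prod_j t_jx_jt_j^{-1}=\bigoplus_{n\ge0}u_n=u_0\bigoplus_{n\ge1}u_n=u_0\,x_1\cdots x_k.$$
With $y_0=1$ and $y_j=x_1\cdots x_j$, this reads
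$$u_0=\prod_{j=1}^k\big(y_{j-1}t_jy_{j-1}^{-1}\big)\big(y_jt_j^{-1}y_j^{-1}\big).$$
The first of these $2k$ factors is $t_1$. The others lie in the conjugacy classes of $t_1^{-1},t_2,t_2^{-1},\dots,t_k,t_k^{-1}$, which do not depend on $u_0$. ∎

Now fix a chain $W_1\subseteq W_2\subseteq\cdots$ with union $G$. Call a set $X\subseteq G$ *$k$-bounded* if $X\subseteq W_n^k$ for some $n$. Singletons are 1-bounded, and the product of a $k$-bounded set and an $l$-bounded set is $(k+l)$-bounded.

**Lemma 3 (diagonal argument).** *Every sequence $p_1,p_2,\ldots$ of mutually orthogonal projections has a term $p$ such that each conjugacy class of $G(p)$ is 3-bounded.*

*Proof.* Suppose not. For each $n$, choose $s_n\in G(p_n)$ whose conjugacy class in $G(p_n)$ is not 3-bounded. Choose $m_n\ge n$ with $s_n\in W_{m_n}$, and then $g_n\in G(p_n)$ with $g_ns_ng_n^{-1}\notin W_{m_n}^3$. Put $g=\bigoplus_n g_n$. For large $n$, both $g$ and $g^{-1}$ lie in $W_{m_n}$. Then $g_ns_ng_n^{-1}=gs_ng^{-1}\in W_{m_n}^3$, a contradiction. ∎

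## 4. Proof of the theorem

### (a) Properly infinite algebras

By (P2), every projection equivalent to $1$ dominates infinitely many mutually orthogonal projections equivalent to $1$. So Lemma 3 gives $p\sim1$ such that each conjugacy class of $G(p)$ is 3-bounded.

Choose mutually orthogonal projections $q_n\le p$, for $n\in\mathbb Z$, with $q_n\sim1$. By (P1) there is a shift $t\in G(\sum_n q_n)\subseteq G(p)$ with $tq_{n+1}t^{-1}=q_n$ for all $n$. Lemma 2 with $k=1$ gives $G(q_0)\subseteq tC$ for a 3-bounded set $C$.

Write $1=e_1+e_2+e_3$ with each $e_i\sim1$. For $i\ne j$, the projections $e_i+e_j$ and $q_0$ and their complements are all equivalent to $1$, by (P2). Hence $G(e_i+e_j)$ is conjugate to $G(q_0)$. By Lemma 1, $G$ is a product of nine conjugates of $G(q_0)$. So $G=g_0Cg_1C\cdots g_8Cg_9$ for some $g_0,\dots,g_9\in G$. Therefore
$$G=g_0^{-1}Gg_9^{-1}=Cg_1C\cdots g_8C,$$
and this set is $(9\cdot3+8)$-bounded, that is, 35-bounded. ∎

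### (b) Algebras of type II₁

Split a projection $q$ of scalar trace into three pieces of equal trace. Lemma 1 then gives
$$G(q)=G(f_1)\cdots G(f_9),\qquad\text{where } f_j\le q\ \text{ and }\ \tau(f_j)=\tfrac23\tau(q).\tag{$*$}$$

Apply Lemma 3 to mutually orthogonal projections of traces $\frac12,\frac14,\frac18,\ldots$, and let $p$ be the resulting projection. Choose $m$ with $\sum_{n\ge0}(2/3)^{m+n}\le\tau(p)$. Then choose mutually orthogonal projections $q_0,q_1,\ldots\le p$ with $\tau(q_n)=(2/3)^{m+n}$. By $(*)$,
$$G(q_n)=G(f_{n,1})\cdots G(f_{n,9}),\qquad\text{where } q_{n+1}\sim f_{n,j}\le q_n.$$

For fixed $j$, the projections $f_{n,j}$ are mutually orthogonal. Take a partial isometry from $q_{n+1}$ to $f_{n,j}$ for each $n\geq 0$. By (P1) and (P3), their sum extends to a unitary of $pMp$. This gives $t_j\in G(p)$ with
$$t_jq_{n+1}t_j^{-1}=f_{n,j}\qquad\text{for all }n\ge0.$$
So Lemma 2 applies with $k=9$. By the choice of $p$, the group $G(q_0)$ is $(1+17\cdot3)$-bounded, that is, 52-bounded.

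Finally, start from $q=1$ and iterate $(*)$ $m$ times. This writes $G$ as a product of $9^m$ groups $G(f)$ with $\tau(f)=(2/3)^m=\tau(q_0)$. Each is conjugate to $G(q_0)$ and is therefore 54-bounded. Hence $G$ is $(54\cdot9^m)$-bounded. ∎

**Remark.** The cube root in Lemma 1 is what lets one argument serve both cases. In a properly infinite algebra, the range projection of $(e_2+e_3)ue_1$ can be all of $e_2+e_3$. For example, take $e_1\sim e_2+e_3$ and let $u$ be a rotation by $\pi/4$ between these two projections. No element of $G(e_2+e_3)$ then moves that range projection under $e_2$, as the first step in the proof of [Do, Lemma 4.4] would require. An invertible pivot avoids this difficulty.

## 5. All von Neumann algebras

**Corollary.** *The group $\mathrm U(M)$ has strong uncountable cofinality if and only if $M$ has no nonzero finite direct summand of type I.*

*Proof.* Suppose there is no such summand. Then $M=M_1\oplus M_2$, where $M_1$ is zero or of type II₁, and $M_2$ is zero or properly infinite. Intersect a given chain with each factor of $\mathrm U(M)=\mathrm U(M_1)\times\mathrm U(M_2)$. By the theorem, both factors are $k$-bounded for some $k$. So $\mathrm U(M)$ is $2k$-bounded.

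Otherwise $M$ has a direct summand $M_d(C(X))$ with $d\geq1$ and $X$ a nonempty compact space. Taking the determinant at a point of $X$ maps $\mathrm U(M)$ onto the circle group $\mathbb R/\mathbb Z$. This maps onto the nonzero rational vector space $\mathbb R/\mathbb Q$, and hence onto $\mathbb Q$. Let $W_n\subseteq\mathrm U(M)$ be the preimage of $\mathbb Q\cap[-n,n]$. These sets increase to $\mathrm U(M)$, but every $W_n^k$ has bounded image in $\mathbb Q$ and so is a proper subset. ∎
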